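\documentclass[a4paper,twoside]{amsart}

\title{A Positivstellensatz over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{rems}[prop]{Remarks}
\newtheorem{lab}[prop]{}

\renewcommand{\subset}{\subseteq}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\P}{{\mathbb{P}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\fa}{{\mathfrak{a}}}
\newcommand{\p}{{\mathfrak{p}}}
\newcommand{\scrO}{{\mathscr O}}
\newcommand{\wt}[1]{\widetilde{#1}}
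\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\begin{abstract}
Let $f\in\Z[x_0,\dots,x_n]$ be a positive definite form. We prove that
$(x_0^2+\cdots+x_n^2)^Nf$ is a sum of squares of forms with integer
coefficients for large $N$ if and only if $f$ is a square modulo~$2$.
So Reznick's solution of Hilbert's 17th problem for definite forms
holds over $\Z$, subject only to the obvious congruence. The theorem
extends to positive sections of invertible sheaves on all projective
$\Z$-schemes, and the multiplier may be any form with a positive
definite integral Gram matrix. Underlying it is a local-global
principle for finitely generated rings, which tells when the integer
denominator in Schm\"udgen's Positivstellensatz can be removed. Apart
from the prime~$2$, all obstructions are located at the common zeros
of the elements of supremum norm less than one. It follows that a
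single denominator serves all positive integral polynomials on a given
compact basic closed subset of $(-2,2)^n$. For the interval $[-2,2]$
this is false.
\end{abstract}

\maketitle


\section*{Introduction}

Suppose that $f$ is a positive definite form in $x_0,\dots,x_n$ with
integer coefficients, and put $q=x_0^2+\cdots+x_n^2$. By a theorem of
Reznick \cite{Re}, $fq^N$ is a sum of squares of forms with rational
coefficients when $N$ is large. Over the reals, Scheiderer \cite{S2}
showed that any non-constant positive definite form can take the place
of $q$, and he extended the theorem to invertible sheaves on
projective varieties. The affine counterpart of these results is
Schm\"udgen's Positivstellensatz \cite{Sm}, which holds over $\Q$ by
Powers \cite{Po}. For integral data, the rational theorems say that
some multiple by a positive integer has a representation over $\Z$.
They leave open whether this integer can be removed.

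For numbers and for quadratic forms the corresponding question is
classical, and the answer is often negative. Siegel \cite{Si} proved
that in a number field which is not totally real, a totally positive
integer is a sum of integral squares as soon as it is a square
modulo~$2$. In totally real fields this fails in general. Mordell
\cite{Mo1} asked whether a positive definite quadratic form with
integral Gram matrix is a sum of squares of integral linear forms, and
later found a counterexample in six variables \cite{Mo2}. The answer
is positive for forms of large minimum (\cite{HKK}, with bounds in
\cite{BCIL}). For reduced rings that are finite and free over $\Z$,
representations with a power of $2$ as denominator were recently given
by Meiburg (\cite{Me} Sect.~N). We are not aware of an earlier
version over $\Z$ of Reznick's or Schm\"udgen's theorem.

In this paper we settle the integral form of Hilbert's 17th problem
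for definite forms. A sum of squares is a square modulo $2$. For a
polynomial this means that monomials with odd coefficient have only
even exponents. We show that there is no other obstruction: \emph{If
$f$ is a square modulo $2$, then $fq^N$ is a sum of squares in
$\Z[x_0,\dots,x_n]$ for all large~$N$.}

The argument runs as follows. Let $A$ be the ring of fractions of
degree zero whose denominator is a power of $q$, and let $\varphi\in
A$ be the fraction with numerator $f$. Some multiple $m\varphi$ is a
sum of squares in $A$. The fractions $x_ix_j/q$ with $i\ne j$ have
absolute value less than one on $\P^n(\R)$, and their common zeros are
the coordinate points. At each of these points, $\varphi$ is a sum of
squares of integral power series. From this one obtains, for suitable
$m$, a second sum of squares $(1+mu)\varphi$, where $u$ is a sum of
squares with $u<\frac12$. Finally, we construct sums of squares $v_1$,
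$v_2$ in $A$ with $mv_1+(1+mu)v_2=1$. Hence $\varphi$ itself is a sum
of squares.

Our first main result, Theorem \ref{hasse}, is the general form of
this argument. It applies to a finitely generated ring with a finitely
generated preordering $T$ whose set $K$ of real points is compact. The
role of the coordinate points is played by the \emph{kernel} of $K$,
the common zero set of all ring elements of absolute value less than
one on $K$. The theorem says that a strictly positive element lies in
$T$ if it does so modulo $2$ and on all infinitesimal neighborhoods of
the kernel. When the kernel is empty only the congruence remains, and
we get a version of Siegel's theorem in arbitrary dimension. When the
kernel is finite, one fixed multiple of every strictly positive
element lies in $T$ (Corollary \ref{fixedmult}).

The second main result is a Positivstellensatz for arbitrary
projective $\Z$-schemes (Theorem \ref{proj}). Here $q$ is replaced by
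the quadratic form of any positive definite integral lattice. In
general there are then no evident elements of small absolute value.
We determine the kernel by proving that its formation commutes with
direct products (Theorem \ref{product}). As a special case, every
form in Mordell's question has an odd power which is a sum of squares
of integral forms (Corollary \ref{mordell}). Unlike over $\R$, the
multiplier cannot be an arbitrary positive definite form, and some
positive definite forms have no odd power that is a sum of squares,
although they are squares modulo~$2$ (Remarks \ref{counter}). We give
no explicit bound for $N$ or for the number of squares.

Sect.~\ref{secprelim} collects what is needed over $\Q$. The identity
$mv_1+(1+mu)v_2=1$ is proved in Sect.~\ref{secpart}, and the kernel is
studied in Sect.~\ref{seckernel}. The last two sections contain the
main theorems and their consequences.


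\section{Notation and preliminaries}\label{secprelim}

\begin{lab}
Rings are commutative with $1$, and a ring is finitely generated if
it is so as a $\Z$-algebra. The set of sums of squares in $A$ is
$\Sigma A^2$. A \emph{preordering} of $A$ is a subset that contains
all squares and is closed under addition and multiplication; it may
contain $-1$. Elements $a\in A$ are regarded as functions on the set
$\Hom(A,\R)$ of ring homomorphisms, by $a(\xi)=\xi(a)$. This set has
the coarsest topology that makes these functions continuous.

We call $(A,T)$ a \emph{compact pair} if $A$ is a finitely generated
ring, $T$ is a finitely generated preordering of $A$, and
$$K\>=\>\{\xi\in\Hom(A,\R)\colon t(\xi)\ge0\text{ for all }t\in T\}$$
is compact. The letter $K$ will always have this meaning.
\end{lab}

\begin{thm}[Schm\"udgen, Powers]\label{schm}
Let $(A,T)$ be a compact pair. If $a\in A$ is strictly positive on
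$K$, then $ma\in T$ for some integer $m\ge1$.
\end{thm}

\begin{proof}
By \cite{Po} Sect.~2, if finitely many polynomials in $\Q[x_1,\dots,
x_n]$ are simultaneously nonnegative exactly on a compact set, then
the preordering they generate in $\Q[x_1,\dots,x_n]$ contains every
rational polynomial that is strictly positive on this set. Write $A=
\Z[x_1,\dots,x_n]/(\phi_1,\dots,\phi_l)$. Apply the result to the
$\pm\phi_j$ together with lifts of the generators of $T$, and multiply
by the square of a common denominator.
\end{proof}

\begin{lab}\label{modules}
Let $(A,T)$ be a compact pair, let $P$ be an invertible $A$-module,
and put $E=P\otimes_AP$. We write $pp'$ for $p\otimes p'$. Since $P$
is invertible, $pp'=p'p$. For $\xi\in K$, an element $f\in E$ is
\emph{strictly positive at $\xi$} if its image in $E\otimes_{A,\xi}\R$
is the square of a nonzero element of the line $P\otimes_{A,\xi}\R$.
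Let
$$T_P\>=\>\Bigl\{\sum\nolimits_it_ip_i^2\colon t_i\in T,\ p_i\in P
\Bigr\}\>\subset\>E.$$
For $P=A$ this is $T$. From $2pp'=(p+p')^2-p^2-p'^2$ and $-\sigma=
\sigma-2\sigma$ we get
\begin{equation}\label{eqgroup}
T_P-T_P\>=\>T_P+2E.
\end{equation}
If $T=\Sigma A^2$, then $T_P$ consists of the sums of squares of
elements of $P$, and $T_P+2E=\{p^2\colon p\in P\}+2E$.
\end{lab}

We need Theorem \ref{schm} for elements of $E$. Over $\R$, such an
extension to invertible sheaves is due to Scheiderer (\cite{S2} Thm.\
4.1). As we have to work with rational coefficients and with
non-reduced rings, we include a proof.

\begin{prop}\label{rational}
In the situation of \ref{modules}, let $f\in E$ be strictly positive
on $K$ and let $\gamma\in T_P$. Then $mf-\gamma\in T_P$ for some
integer $m\ge1$.
\end{prop}

\begin{proof}
Choose $p_1,\dots,p_r\in P$ and linear forms $\lambda_i\colon P\to A$
with $p=\sum_i\lambda_i(p)p_i$ for all $p\in P$. Every $y\in E$
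satisfies $y=\sum_{i,j}y_{ij}p_ip_j$, where $y_{ij}=y_{ji}=(\lambda_i
\otimes\lambda_j)(y)$. The element $w=\sum_ip_i^2$ is strictly
positive on $K$. So for $y\in E$ there is a unique function $y/w$ on
$K$ with $y_{ij}=(y/w)\,w_{ij}$ for all $i,j$. It is continuous,
since the $w_{ij}$ have no common zero.

First let $\gamma=0$. Fix a rational number $\delta>0$ with $f/w>r
\delta$ on $K$. By Stone--Weierstra\ss\ there is $a\in A\otimes\Q$ so
close to $f/w$ that $a>r\delta$ and $|y_{ij}|<\delta$ on $K$, where
$y=f-aw$. In $E\otimes\Q$ we have
\begin{align*}
f\>=\>&\sum_i\bigl(a+y_{ii}-(r-1)\delta\bigr)\,p_i^2\\
&+\sum_{i<j}\Bigl(\frac{\delta+y_{ij}}2\,(p_i+p_j)^2+
\frac{\delta-y_{ij}}2\,(p_i-p_j)^2\Bigr).
\end{align*}
All coefficients are strictly positive on $K$. Apply Theorem
\ref{schm} to them and clear denominators. Then a positive multiple of
$f$ differs from an element of $T_P$ by a torsion element of $E$, and
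a further multiple lies in $T_P$.

For general $\gamma$ choose $m_0\ge1$ such that $m_0f-\gamma$ is
strictly positive on $K$, and then $m_1\ge1$ with $m_1(m_0f-\gamma)\in
T_P$. Adding $(m_1-1)\gamma$ gives the assertion.
\end{proof}

\begin{lem}\label{gordan}
Let $\Lambda$ be a lattice of full rank in a finite-dimensional real
vector space, let $\Omega$ be an open convex cone not containing $0$,
and let $Q\subset\Omega$ be compact. There is a finite set $\Gamma
\subset\Lambda\cap\Omega$ such that every element of $\Lambda\cap
\R_{>0}Q$ is a non-empty sum of elements of $\Gamma$.
\end{lem}

\begin{proof}
The set $Q$ lies in the convex hull of finitely many points of $\Omega
\cap\Q\Lambda$. These span a rational polyhedral cone inside $\Omega
\cup\{0\}$. By Gordan's lemma, the lattice points of this cone form a
finitely generated monoid.
\end{proof}


\section{Partitions of unity with integer coefficients}\label{secpart}

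Local-global principles for sums of squares rest on writing $1$ as a
combination of comaximal nonnegative elements with positive
coefficients, see \cite{KMS} and \cite{S1} Sect.~2. The known results
of this kind assume that some integer $\ge2$ is invertible. We prove a
substitute without this assumption, starting from two classical facts.
Part (a) below is due to P\'al and the proof to Kantorovich, see
\cite{Fe2}. Part (b) is a case of P\'olya's theorem.

\begin{lem}\label{onevar}
\hfil
\begin{itemize}
\item[(a)]
Any continuous function $\phi\colon[0,\frac12]\to\R$ with $\phi(0)\in
\Z$ is a uniform limit of polynomials in $\Z[t]$.
\item[(b)]
If $h\in\Z[t]$ is strictly positive on $[0,\frac12]$, then $h$ is a
linear combination of the products $t^i(1-2t)^j$ with nonnegative
integer coefficients.
\end{itemize}
\end{lem}

\begin{proof}
(a)
Extend $\phi$ continuously to $[0,1]$ with $\phi(1)=0$. The polynomial
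$$\sum_{j=0}^N\Bigl\lfloor\binom Nj\phi\Bigl(\frac jN\Bigr)\Bigr
\rfloor\,t^j(1-t)^{N-j}$$
differs from the $N$-th Bernstein polynomial of $\phi$ by at most
$\sum_{j=1}^{N-1}t^j(1-t)^{N-j}\le\frac1N$ on $[0,1]$.

(b)
For $D\ge\deg(h)$, the form $H(X,Y)=(X+Y)^D\,h\bigl(\frac X{2(X+Y)}
\bigr)$ is strictly positive for $X,Y\ge0$, $(X,Y)\ne(0,0)$. By
P\'olya \cite{Pl}, such a form has nonnegative coefficients after
multiplication with a high power of $X+Y$. So $H$ has nonnegative
coefficients if $D$ is large. The coefficients of $H(2X,Y)=(2X+Y)^D\,
h\bigl(\frac X{2X+Y}\bigr)$ are then nonnegative integers. Now put
$X=t$ and $Y=1-2t$.
\end{proof}

\begin{prop}\label{partition}
Let $(A,T)$ be a compact pair, and let $u\in T$ satisfy $u<\frac12$ on
$K$. For every integer $m\ge1$ there exist $v_1,\,v_2\in T$ with
$$mv_1+(1+mu)v_2\>=\>1.$$
\end{prop}

\begin{proof}
By Theorem \ref{schm} there is an integer $c\ge1$ with $c(1-2u)\in T$.
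Then $cu^i(1-2u)^j\in T$ for all $i,j\ge0$, since $(1-2u)^j$ is a
square or $1-2u$ times a square. By Lemma \ref{onevar}(b), we
therefore have $c\,h(u)\in T$ for \emph{every} $h\in\Z[t]$ that is
strictly positive on $[0,\frac12]$. What matters is that $c$ does not
depend on $h$.

Let $M=cm$. For $\rho\in\Z[t]$ put
$$p\>=\>1-Mt\rho,\qquad h\>=\>\rho(1+p)-p^2.$$
From $1-p^2=Mt\rho(1+p)$ we get
$$1\>=\>(1+Mt)p^2+Mth.$$
If $\rho$ is replaced by the function $\phi=(1+Mt)^{-1}$, then both
$p$ and $h$ become equal to $\phi$, which is strictly positive on $[0,
\frac12]$. Since $\phi(0)=1$, Lemma \ref{onevar}(a) allows us to
choose $\rho\in\Z[t]$ such that $h>0$ on $[0,\frac12]$. The elements
$$v_1\>=\>(c-1)\,u\,p(u)^2+u\cdot c\,h(u),\qquad v_2\>=\>p(u)^2$$
lie in $T$ and satisfy the required identity.
\end{proof}


\section{The kernel of a compact set}\label{seckernel}

In this section $(A,T)$ is a compact pair. The following notion comes
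from the theory of approximation by integral polynomials, where it
goes back to Fekete; see \cite{HZ}, \cite{Fe1}, \cite{Fe2}. The
arguments for Lemmas \ref{small} and \ref{finite} are standard there.

\begin{dfn}
An element $s\in A$ is \emph{small} if $|s|<1$ on $K$. The
\emph{kernel} $J$ of $K$ is the set of points of $K$ at which all
small elements vanish. By $I$ we denote the ideal of all elements of
$A$ that vanish on $J$.
\end{dfn}

\begin{lem}\label{small}
The ideal $I$ is generated by finitely many small elements. If $a\in
A$ satisfies $|a|<1$ on $J$, then $a\in I$.
\end{lem}

\begin{proof}
The ideal $I_0\subset I$ generated by all small elements is generated
by finitely many of them, say $s_1,\dots,s_r$. For large $k$ we have
$u:=\sum_is_i^{2k}<\frac12$ on $K$, and $J$ is the zero set of $u$ in
$K$. Let $|a|<1$ on $J$. On the compact subset of $K$ where $|a|\ge1$,
the function $u$ is bounded away from zero. Hence $a(1-u)^N$ is small
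for large $N$. As $u\in I_0$, it follows that $a\in I_0$. This applies
in particular to all $a\in I$, and both assertions follow.
\end{proof}

\begin{lem}\label{finite}
If $J$ is finite, then $A/I$ is an order in a finite product of
totally real number fields, and $J=\Hom(A/I,\R)$.
\end{lem}

\begin{proof}
By Lemma \ref{small}, $A/I$ is a discrete subring of $\R^J$. It
separates the points of $J$, and so it spans $\R^J$. Hence it is a
free $\Z$-module of finite rank with $(A/I)\otimes\R=\R^J$.
\end{proof}

The determinant estimate in the next proof is similar to the usual
lower bound for the minimum of a tensor product of lattices
(\cite{Ki} Ch.~7). Passing to powers removes the loss in that bound.

\begin{thm}\label{product}
Let $(A,T)$ and $(A',T')$ be compact pairs, with kernels $J\subset K$
and $J'\subset K'$. If $F\in A\otimes_\Z A'$ satisfies $|F|<1$ on $J
\times J'$, then $F$ vanishes on $J\times J'$. In particular, the
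kernel of $K\times K'$ is $J\times J'$.
\end{thm}

\begin{proof}
Let $\Lambda$ be the group of functions on $J$ induced by $A$, and
define $\Lambda'$ likewise. We write $\|\cdot\|$ for the supremum norm
on $J$, $J'$ or $J\times J'$. By Lemma \ref{small}, nonzero elements
of $\Lambda$ and $\Lambda'$ have norm at least~$1$.

Let $a_1,\dots,a_k\in\Lambda$ be linearly independent over $\Z$. We
claim that
\begin{equation}\label{eqdet}
\Delta\>:=\>\max_{\xi_1,\dots,\xi_k\in J}\bigl|\det\bigl(a_i(\xi_j)
\bigr)\bigr|\>\ge\>k^{-k}.
\end{equation}
The $a_i$ generate a discrete subgroup of their real span $V$. So they
are linearly independent over $\R$, and $\Delta>0$. Fix points $\xi_j$
at which the maximum is attained. By Cramer's rule, $\|a\|\le\sum_j
|a(\xi_j)|$ for all $a\in V$. By Minkowski's theorem on linear forms,
some nontrivial integral combination $a$ of the $a_i$ satisfies
$|a(\xi_j)|\le\Delta^{1/k}$ for all $j$. Thus $1\le\|a\|\le k\Delta^
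{1/k}$, which is \eqref{eqdet}.

Assume that $F\in A\otimes A'$ does not vanish identically on $J\times
J'$. Let $\rk(F)$ be the least $k$ for which $F(\xi,\eta)=\sum_{i=1}^k
a_i(\xi)b_i(\eta)$ on $J\times J'$, with $a_i\in\Lambda$ and $b_i\in
\Lambda'$. In such a shortest expression the $a_i$ are linearly
independent over $\Z$. Otherwise they would generate a free abelian
group of rank less than $k$, and a basis of it would give a shorter
expression. The same holds for the $b_i$. By \eqref{eqdet} there are
points $\xi_j\in J$ and $\eta_l\in J'$ with
$$k^{-2k}\>\le\>\bigl|\det\bigl(a_i(\xi_j)\bigr)\det\bigl(b_i(\eta_l)
\bigr)\bigr|\>=\>\bigl|\det\bigl(F(\xi_j,\eta_l)\bigr)\bigr|\>\le\>
k^k\|F\|^k.$$
So $\|F\|\ge\rk(F)^{-3}$. We apply this inequality to $F^N$. The
multinomial theorem gives $\rk(F^N)\le(N+1)^k$, whence $\|F\|^N\ge
(N+1)^{-3k}$ for all $N$. Therefore $\|F\|\ge1$.

This proves the first assertion, and shows that the kernel of $K\times
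K'$ contains $J\times J'$. For the reverse inclusion, note that $s
\otimes1$ and $1\otimes s'$ are small if $s$ and $s'$ are.
\end{proof}

\begin{prop}\label{peak}
Assume that $K=\Hom(A,\R)$. Let $\tau\in A\otimes_\Z A$ satisfy $0\le
\tau\le1$ on $K\times K$, with $\tau(\xi,\eta)=1$ if and only if $\xi=
\eta$. Then $J$ is finite, every $\xi\in J$ maps $A$ to $\Z$, and the
ideals $\ker(\xi)$, $\xi\in J$, are pairwise comaximal.
\end{prop}

The use of inertia groups in the proof follows the work of Kitaoka on
scalar extensions of definite lattices (\cite{Ki} Ch.~7).

\begin{proof}
By Theorem \ref{product}, $\tau(1-\tau)$ vanishes on $J\times J$. So
$\tau(\xi,\eta)=0$ for any two different points $\xi,\eta\in J$. Hence
the compact space $J$ is discrete, and so it is finite.

Let $\xi\in J$. By Lemma \ref{finite}, $\xi(A)$ lies in the ring of
integers of a totally real finite Galois extension $k\subset\R$ of
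$\Q$. Let $\sigma\in\Gal(k/\Q)$ belong to the inertia group of a
finite prime $\p$ of $k$. The algebraic integer $\alpha=\tau(\xi,
\sigma\xi)$ is congruent to $\tau(\xi,\xi)=1$ modulo $\p$, and so
$\alpha\ne0$. Its conjugates are the numbers $\tau(\rho\xi,\rho\sigma
\xi)$ for $\rho\in\Gal(k/\Q)$. They lie in $[0,1]$, since $K$ contains
all homomorphisms $A\to\R$. Their product is a nonzero integer, so
$\alpha=1$, and $\sigma\xi=\xi$. Since $\Q$ has no nontrivial
extension that is unramified at all finite primes, the inertia groups
generate $\Gal(k/\Q)$. Thus $\xi(A)=\Z$.

Now $a=(\xi\otimes\mathrm{id})(\tau)$ is an element of $A$. It
satisfies $1-a\in\ker(\xi)$, and $a\in\ker(\eta)$ for all $\eta\ne\xi$
in $J$.
\end{proof}


\section{Affine Positivstellensatz}\label{secaffine}

We keep the notation $K$, $J$, $I$ from the previous section. The
local-global principle is:

\begin{thm}\label{hasse}
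Let $(A,T)$ be a compact pair, let $P$ be an invertible $A$-module,
and let $f\in E=P\otimes_AP$ be strictly positive on $K$. Then $f\in
T_P$ if and only if
\begin{itemize}
\item[(i)]
$f\in T_P+2E$, and
\item[(ii)]
$f\in T_P+I^\nu E$ for every $\nu\ge1$.
\end{itemize}
\end{thm}

\begin{proof}
Assume (i) and (ii); the other direction is trivial. By Lemma
\ref{small} we have $I=(s_1,\dots,s_r)$ with small elements $s_i$.
Choose $k\ge1$ such that $u=\sum_is_i^{2k}$ is less than $\frac12$
on~$K$.

Let $a_1,\dots,a_l$ generate the ring $A$. The subring $R$ generated
by the $a_j^2$ and the $s_i^{2k}$ is noetherian, and $A$ and $E$ are
finite $R$-modules. The group $G=T_P-T_P$ is stable under
multiplication by squares, so it is an $R$-submodule of $E$. Let $\fa$
be the ideal of $R$ generated by the $s_i^{2k}$. By the Artin--Rees
lemma there is $\mu\ge1$ with $G\cap\fa^\mu E\subset\fa G$. Choose
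$\nu$ with $I^\nu\subset\fa^\mu A$.

By (ii) there is $\sigma\in T_P$ with $f-\sigma\in\fa^\mu E$. By (i)
and \eqref{eqgroup} we also have $f-\sigma\in G$. Hence $f-\sigma\in
\fa G$, that is,
$$f\>=\>\sigma+\sum_{i=1}^rs_i^{2k}(\alpha_i-\beta_i)$$
with $\alpha_i,\,\beta_i\in T_P$. Proposition \ref{rational} gives an
integer $m\ge1$ with $mf-\sum_i\beta_i\in T_P$. Then $mf$ and all the
$mf-\beta_i$ lie in $T_P$, and so does
$$(1+mu)f\>=\>\sigma+\sum_{i=1}^rs_i^{2k}\bigl(\alpha_i+(mf-\beta_i)
\bigr).$$
With $v_1,\,v_2\in T$ as in Proposition \ref{partition} we conclude
$$f\>=\>v_1\cdot mf+v_2\cdot(1+mu)f\>\in\>T_P.$$
\end{proof}

The theorem says nothing if $I=0$. It is most useful when the kernel
is finite, and we now discuss condition (ii) in this case.

\begin{cor}\label{empty}
Let $(A,T)$ be a compact pair with empty kernel. An element of $A$
that is strictly positive on $K$ lies in $T$ if and only if it lies in
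$T+2A$.
\qed
\end{cor}

\begin{rem}
The kernel is empty whenever some $a\in A$ satisfies $0<a<1$ on $K$.
By Lemma \ref{finite} it is also empty if $A$ is an order in a number
field that is not totally real. So Corollary \ref{empty} contains the
theorem of Siegel \cite{Si} quoted in the introduction, though not his
bound for the number of squares.
\end{rem}

\begin{lem}\label{nil}
If $b$ is a nilpotent element of a ring, then $1+2b$ is a sum of
squares.
\end{lem}

\begin{proof}
The element $y=b/(1+b)$ is nilpotent, and
$$1+2b\>=\>(1+b)^2(1-y^2)\>=\>(1+b)^2(1-y^2)^2(1+y^2+y^4+\cdots).$$
\end{proof}

\begin{cor}\label{intpoints}
Let $(A,\Sigma A^2)$ be a compact pair. Assume that $J$ consists of
finitely many homomorphisms $\xi\colon A\to\Z$, and that the ideals
$\ker(\xi)$ are pairwise comaximal. Let $P$ be an invertible
$A$-module, and let $f\in E=P\otimes_AP$ be strictly positive on $K$.
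If $f\equiv p^2$ modulo $2E$ for some $p\in P$, then $f$ is a sum of
squares of elements of~$P$.
\end{cor}

\begin{proof}
We have to verify (ii) of Theorem \ref{hasse}. By the Chinese
remainder theorem, it is enough to show that $f$ is a sum of squares
modulo $\p^\nu E$, where $\p=\ker(\xi)$ and $\xi\in J$. The invertible
$\Z$-module $P/\p P$ is free. A lift $\pi\in P$ of a generator
generates $P/\p^\nu P$, and $\pi^2$ generates $E/\p^\nu E$. So $f
\equiv(a^2+2a')\pi^2$ modulo $\p^\nu E$, with $a,\,a'\in A$. Using $A=
\Z\oplus\p$ we can write
$$a^2+2a'\>=\>c+b^2+2b'\>=\>(c-1)+b^2+(1+2b')$$
with $c\in\Z$ and $b,\,b'\in\p$. Here $c\ge1$, since $f$ is strictly
positive at $\xi$. By Lemma \ref{nil}, the right hand side is a sum of
squares in $A/\p^\nu$.
\end{proof}

\begin{cor}\label{fixedmult}
Let $(A,T)$ be a compact pair with finite kernel. There is an integer
$m\ge1$ such that $mf\in T$ for every $f\in A$ that is strictly
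positive on $K$. This applies whenever $A=\Z[x_1,\dots,x_n]$ and $K$
lies in a product of $n$ intervals of length less than~$4$.
\end{cor}

\begin{proof}
By Lemma \ref{finite}, $O=A/I$ has finite index, say $c$, in a product
$\wt O=\prod_jO_j$ of rings of integers of totally real fields. The
units of $O_j$ that are congruent to $1$ modulo $c$ have finite index
in $O_j^*$. By Dirichlet's unit theorem there is therefore a constant
$\kappa$ with the following property: Every totally positive element
of $O_j$ can be multiplied by the square of such a unit so that all
ratios of its conjugates become at most $\kappa$. By Lemma
\ref{gordan}, the resulting element is a non-empty sum of members of a
fixed finite set $\Gamma_j$ of totally positive elements of $O_j$. By
Proposition \ref{rational}, and after passing to a common multiple,
there is $m_0\ge1$ with $m_0\gamma-1\in\Sigma O_j^2$ for all $j$ and
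all $\gamma\in\Gamma_j$.

Let $f\in A$ be strictly positive on $K$. Its image $\bar f\in O$ is
totally positive. So there is a unit $\epsilon\in1+c\wt O$ of $\wt O$
such that $m_0\epsilon^2\bar f-1$ is a sum of squares in $\wt O$. Then
$\epsilon$ is a unit of $O$, and $c^2m_0\epsilon^2\bar f-1$ is a sum
of squares in $O$. For $\nu\ge1$ lift $\epsilon$ to a unit of $A/
I^\nu$. In this ring we have $c^2m_0\epsilon^2f=1+\sigma+b$, where
$\sigma$ is a sum of squares and $b$ is nilpotent. With $m=2c^2m_0$ it
follows from Lemma \ref{nil} that
$$mf\>=\>\epsilon^{-2}\bigl(1+2\sigma+(1+2b)\bigr)$$
is a sum of squares in $A/I^\nu$. Since $m$ is even, Theorem
\ref{hasse} gives $mf\in T$.

On a compact interval of length less than $4$, some nonzero polynomial
in $\Z[t]$ has absolute value less than one (Fekete \cite{Fk}). In the
situation of the last assertion, each coordinate therefore takes only
finitely many values on~$J$.
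\end{proof}

Intervals of length $4$ cannot be allowed:

\begin{prop}\label{four}
Let $T\subset\Z[x]$ be the preordering generated by $2-x$ and $2+x$.
For every $m\ge1$ there is $f\in\Z[x]$ with $f>0$ on $[-2,2]$ and $mf
\notin T$.
\end{prop}

\begin{proof}
Substitute $x=z+z^{-1}$, and write $a^*(z)=a(z^{-1})$. Since $2\pm x=
(1\pm z)(1\pm z)^*$, every $F\in T$ has the form $\sum_ia_ia_i^*$ with
$a_i\in\Z[z,z^{-1}]$. We bound the number of $F\in T$ of degree at
most $n$ whose constant coefficient, as a Laurent polynomial, is at
most a given integer~$l$.

Let $a=\sum_iz^{N_i}a_i$ with widely spaced integers $N_i$. Then $F$
and $aa^*$ have the same coefficients in degrees $-n,\dots,n$. This
remains true if every gap larger than $n$ between consecutive
exponents of $a$ is shortened to $n+1$. The squares of the
coefficients of $a$ add up to at most $l$. So $a$ is a sum of at most
$l$ terms $\pm z^e$, in which consecutive exponents differ by one of
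$0,\dots,n+1$. As a shift of all exponents does not change $aa^*$,
there are at most $(2n+5)^l$ possibilities for~$F$.

Let $R=\lceil n^{3/4}\rceil$. By Salem and Zygmund \cite{SZ}, the
maximum of $\bigl|\sum_{j=1}^n\pm\cos j\theta\bigr|$ is $O(\sqrt{n\log
n})$ for all but $o(2^n)$ choices of the signs. For large $n$,
therefore, at least $2^{n-1}$ of the polynomials
$$f\>=\>R+\sum_{j=1}^n\pm(z^j+z^{-j})\>\in\>\Z[x]$$
are strictly positive on $[-2,2]$. At most $(2n+5)^{mR}$ of them
satisfy $mf\in T$, and this number is less than $2^{n-1}$ for
large~$n$.
\end{proof}

\begin{rem}
We have not been able to decide whether, conversely, the conclusion of
Corollary \ref{fixedmult} always implies that the kernel is finite.
\end{rem}


\section{Projective Positivstellensatz}\label{secproj}

Let $X$ be a projective $\Z$-scheme and $L$ an invertible sheaf on
$X$. As in \ref{modules}, a section of $L^{\otimes2}$ is strictly
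positive at a point of $X(\R)$ if its value there is the square of a
nonzero element of the fibre of $L$. No assumption of flatness or
reducedness is made in the next theorem.

\begin{thm}\label{proj}
Let $X\subset\P^n_\Z$ be a closed subscheme. Let $g=\sum_{i,j}b_{ij}
x_ix_j$, where $(b_{ij})$ is a positive definite symmetric matrix with
integer entries, and let $Y\subset X$ be the open subscheme where $g$
does not vanish. Let $L$ be an invertible sheaf on $X$, and let $f\in
H^0(X,L^{\otimes2})$ be strictly positive on $X(\R)$. The following
are equivalent:
\begin{itemize}
\item[(i)]
For all sufficiently large $N$, the section $fg^N$ is a sum of squares
of elements of $H^0(X,L(N))$;
\item[(ii)]
on $Y\otimes\F_2$, the section $f$ is the square of a section of~$L$.
\end{itemize}
\end{thm}

\begin{proof}
The scheme $Y$ is affine, and $A=H^0(Y,\scrO_X)$ is generated by the
fractions $x_ix_j/g$. Since $g$ is positive definite, $K=\Hom(A,\R)$
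is the compact space $X(\R)$. So $(A,\Sigma A^2)$ is a compact pair.
Let $P=H^0(Y,L)$ and $E=P\otimes_AP$. Condition (ii) says that $f|_Y
\equiv p^2$ modulo $2E$ for some $p\in P$. If (i) holds, take $N$ even
and divide by $g^N$. Then $f|_Y$ is a sum of squares of elements of
$P$, which implies (ii).

Conversely assume (ii), and consider
$$\tau\>=\>\sum_{i,j,k,l}b_{ij}b_{kl}\;\frac{x_ix_k}g\otimes
\frac{x_jx_l}g\ \in\,A\otimes_\Z A.$$
If $\xi,\eta\in K$ have homogeneous coordinates $(\xi_i)$ and
$(\eta_j)$, then
$$\tau(\xi,\eta)\>=\>\frac{\bigl(\sum_{i,j}b_{ij}\xi_i\eta_j\bigr)^2}
{g(\xi_0,\dots,\xi_n)\,g(\eta_0,\dots,\eta_n)}.$$
By the Cauchy--Schwarz inequality, $\tau$ satisfies the hypotheses of
Proposition \ref{peak}. Hence Corollary \ref{intpoints} applies, and
$f|_Y=\sum_ip_i^2$ with $p_i\in P$.

For large $j$, each $g^jp_i$ extends to a section $s_i\in H^0(X,
L(2j))$. The section $fg^{2j}-\sum_is_i^2$ vanishes on $Y$, so it is
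annihilated by a power of $g$ (see \cite{H} II.5.14 for both steps).
This gives (i) for large even $N$. Since $g\equiv(\sum_ib_{ii}x_i)^2$
modulo~$2$, condition (ii) also holds for the section $fg$ of
$L(1)^{\otimes2}$. Applying the even case to $fg$ gives (i) for large
odd~$N$.
\end{proof}

\begin{lab}
A form $g$ of degree $2d>0$ has a \emph{positive definite integral
Gram matrix} if $g=\sum_{\alpha,\beta}b_{\alpha\beta}x^\alpha x^\beta$,
where $x^\alpha$, $x^\beta$ run over all monomials of degree $d$ and
$(b_{\alpha\beta})$ is a positive definite symmetric matrix over $\Z$.
The basic example is $q=x_0^2+\cdots+x_n^2$. For a positive definite
form $f$, let $\epsilon(f)$ be the ratio of the minimum to the maximum
of $f$ on the unit sphere.
\end{lab}

\begin{cor}\label{forms}
Let $f,\,g\in\Z[x_0,\dots,x_n]$ be positive definite forms, and assume
that $g$ has a positive definite integral Gram matrix.
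\begin{itemize}
\item[(a)]
If $f$ is a square modulo $2$, there is $N_0$ such that $fg^N$ is a
sum of squares of forms with integer coefficients for all $N\ge N_0$.
If $g\not\equiv0$ modulo $2$, the converse holds as well.
\item[(b)]
The number $N_0$ can be chosen to depend only on $g$, on $\deg(f)$ and
on a positive lower bound for $\epsilon(f)$.
\end{itemize}
\end{cor}

\begin{proof}
(a)
Let $\deg(f)=2e$ and $\deg(g)=2d$. Apply Theorem \ref{proj} to
$\P^n_\Z$ in its $d$-th Veronese embedding, with $L=\scrO_{\P^n}(e)$.
For the converse note that $fg^N$ is a square in the factorial ring
$\F_2[x_0,\dots,x_n]$ for some even~$N$.

(b)
Fix $\epsilon>0$. In the space of real forms of degree $2e$, let
$\Lambda$ be the lattice of integral forms that are squares modulo
$2$, let $\Omega$ be the cone of positive definite forms, and let $Q$
consist of the forms whose values on the unit sphere lie in $[\epsilon,
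1]$. By Lemma \ref{gordan}, every $f\in\Lambda\cap\Omega$ with
$\epsilon(f)\ge\epsilon$ is a sum of members of a fixed finite subset
of $\Lambda\cap\Omega$. Apply (a) to these finitely many forms.
\end{proof}

The case $f=1$ shows that Mordell's question has a positive answer
after passing to an odd power:

\begin{cor}\label{mordell}
Let $g$ be a positive definite quadratic form with integral Gram
matrix. For every sufficiently large $N$, even or odd, $g^N$ is a sum
of squares of forms with integer coefficients.
\qed
\end{cor}

In one variable, real zeros can be allowed:

\begin{cor}
Let $f\in\Z[t]$ be nonnegative on $\R$. Then $(1+t^2)^Nf$ is a sum of
squares in $\Z[t]$ for all large $N$ if and only if all odd powers of
$t$ have even coefficients in~$f$.
\end{cor}

\begin{proof}
The condition says that $f$ is a square modulo $2$, and it is
necessary as in Corollary \ref{forms}. Assume that it holds and that
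$f\ne0$. An irreducible factor of $f$ with a real zero has even
multiplicity. So $f=h^2f_1$ in $\Z[t]$, where $h$ is primitive and
$f_1>0$ on $\R$. Since $h\not\equiv0$ modulo $2$, the polynomial $f_1$
is a square modulo $2$. Its degree is even, so the same is true for
its homogenization, which is positive definite. Now use Corollary
\ref{forms}.
\end{proof}

\begin{rems}\label{counter}
The following examples show that the remaining hypotheses cannot be
dropped. They are based on the binary form
$$f_0\>=\>(x^2-6y^2)^2+2xy^3+5y^4,$$
which is a square modulo $2$. It is positive definite. Indeed, $f_0(x,
1)>0$ is clear for $x\ge-\frac52$, and for $x=-\frac52-t$ with $t>0$
we have $(x^2-6)^2>(\frac14+5t)^2>2t=-(2x+5)$. On the other hand,
$f_0(\sqrt6,1)=5+2\sqrt6$ is not a sum of squares in $\Z[\sqrt6]$. For
if $\sum_i(a_i+b_i\sqrt6)^2$ is irrational, then $a_ib_i\ne0$ for some
$i$, and the rational part is at least~$7$.
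\smallskip

1.\
Over $\R$, the form $g$ in Corollary \ref{forms} may be any
non-constant positive definite form \cite{S2}. Over $\Z$ it does not
even suffice that $g$ is, in addition, a sum of squares of integral
forms. For example, $g=(x^2-6y^2)^2+y^4$ has value $1$ at $(\sqrt6,1)$.
So $f_0g^N$ is not a sum of squares in $\Z[x,y]$ for any~$N$.
\smallskip

2.\
Every positive definite real form has an odd power that is a sum of
squares \cite{S2}. But $5+2\sqrt6$ is a unit of $\Z[\sqrt6]$, and so
no odd power of $f_0$ is a sum of squares in $\Z[x,y]$. Thus Corollary
\ref{mordell} does not extend to quartic forms that are squares
modulo~$2$.
\smallskip

3.\
In three or more variables, Corollary \ref{forms} fails for
semidefinite forms, even for those that are sums of squares over $\R$.
If $f_0(x,y)\,(x^2+y^2+z^2)^N$ were a sum of squares in $\Z[x,y,z]$,
then comparing the coefficients of the highest power of $z$ would show
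that $f_0$ is a sum of squares in $\Z[x,y]$.
\end{rems}


\end{document}
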